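\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Knots and links as zero sets of Beltrami fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero set of a non-trivial Beltrami field consists of curves and points. We prove that every real algebraic subset of Euclidean 3-space of dimension at most one is exactly the zero set of a Beltrami field defined on all of space. In particular, every link type occurs, with no further zeros. This answers a question of Gerner and gives a topological classification of the compact zero sets.
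\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Beltrami fields, the solutions of $\curl u=\lambda u$ with a constant $\lambda\neq0$, describe steady ideal fluid flows, force-free magnetic fields \cite{arnold} and the standing electromagnetic waves $\mathbf{E}=u\cos\lambda t$, $\mathbf{B}=-u\sin\lambda t$. Their zeros are respectively the stagnation points, the magnetic nulls and the points that are dark at all times.

Enciso and Peralta-Salas showed that closed field lines and invariant tori of Beltrami fields in $\R^3$ can be knotted and linked in any way \cite{ep1,ep2}. They construct a local solution and approximate it by a global one, which works for structures that survive small perturbations. A curve of zeros does not survive: it solves three equations in three unknowns, and a generic perturbation destroys it.

Gerner \cite{gerner} proved that the zero set of a non-trivial analytic Beltrami field is made of isolated points, arcs and tame knots, and raised the question of how complicated these knots can be. He realised the torus knots, on a thickened torus with a metric that depends on the knot. Cardona and Kepplinger prescribe isolated zeros, again by choosing the metric \cite{cardona}. We are not aware of any knotted example for the Euclidean metric. In this article we answer Gerner's question in Euclidean space.

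\begin{theorem}\label{thm:main}
Let $X\subset\R^3$ be a real algebraic set of dimension at most one and let $\lambda\neq0$. Then there is a vector field $u$ on $\R^3$ with $\curl u=\lambda u$ whose zero set is exactly $X$.
\end{theorem}

The set $X$ may be singular or unbounded. For compact sets the theorem leads to a complete topological description. A finite graph in $\R^3$, possibly with isolated vertices, is called \textit{tame} if a homeomorphism of $\R^3$ makes it polygonal.

\begin{corollary}\label{cor:main}
Every smooth link in $\R^3$ is, after an arbitrarily $C^\infty$-small isotopy, the entire zero set of a Beltrami field on $\R^3$. A compact subset of $\R^3$ is mapped by some homeomorphism of $\R^3$ onto the zero set of a Beltrami field if and only if it is a tame finite graph all of whose vertices have even valence.
\end{corollary}

For $\lambda=0$ the corresponding problem concerns critical sets of harmonic functions. A dimension count produces harmonic polynomials that are critical along a given trigonometric curve (see \cite{critical}), but says nothing about their other critical points. Planar curves have been prescribed, within their plane, in the design of ion traps \cite{wesenberg}. Here we obtain the following.

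\begin{theorem}\label{thm:harm}
For every $X$ as in Theorem \ref{thm:main} and every closed ball $B$ there is a harmonic function on $\R^3$ whose set of critical points in $B$ is exactly $X\cap B$.
\end{theorem}

The main difficulty is to remove the unwanted zeros, which are stable, while keeping the unstable ones on $X$. We do this one zero at a time and pass to a limit, as in the construction of holomorphic functions without critical points \cite{forstneric}. To remove a zero we draw a real analytic Legendrian arc through it and add a solution that is very large on a thin wall along the arc and very small elsewhere. Its profile is the classical function $\exp(\rme^\zeta)$. Families of solutions that depend on an arbitrary holomorphic function go back to Bateman \cite{bateman}, and Bode combined them with real analytic Legendrian curves to prescribe electromagnetic field lines \cite{bode}. Our families are built from Riemann functions in the manner of Vekua \cite{vekua}.

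Section \ref{sec:background} collects the results that we use. In Section \ref{sec:op} we construct differential operators whose range vanishes on $X$. Section \ref{sec:wall} describes the wall and Section \ref{sec:remove} the solution concentrated on it. The theorems and the corollary are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} discusses the limits of the method.

\section{Mathematical background}\label{sec:background}

\subsection{Beltrami fields and Legendrian curves}\label{sec:leg}

Dilations and reflections preserve the class of sets $X$, so we take $\lambda\in\{0,1\}$. We assume $X\neq\emptyset$, since otherwise $(\sin x_3,\cos x_3,0)$ and the function $x_3$ prove the theorems. A \textit{$\lambda$-field} is a solution of $\curl u=\lambda u$, $\operatorname{div}u=0$. It is real analytic, and its dual 1-form $\alpha$ satisfies
\begin{equation}\label{eq:dalpha}
\rmd\alpha(v,w)=\lambda\det(u,v,w).
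\end{equation}
For $\lambda=1$ it follows that $\alpha$ is a contact form away from the zeros of $u$ \cite{eg}. For either value of $\lambda$ we call a curve \textit{Legendrian} if $\alpha$ vanishes on its tangent vectors. Such a curve may pass through zeros of $u$. In a contact manifold every arc can be $C^0$-approximated, relative to Legendrian ends, by embedded Legendrian arcs \cite[Section 3.3]{geiges}.

At a zero $p$ the matrix $H=Du(p)$ is symmetric and traceless. The zero is \textit{non-degenerate} if $\det H\neq0$. In that case there are unit vectors $T$ with $T\cdot HT=0$. On a surface through $p$ tangent to $T$ and $HT$, the foliation $\alpha=0$ has a hyperbolic saddle at $p$, and one of its two invariant curves is tangent to $T$. This curve is Legendrian. By the stable manifold theorem it is analytic if the surface is, and its compact pieces depend smoothly on the surface.

\subsection{Analytic and algebraic sets}\label{sec:sets}

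The isolated points of a real analytic set form a locally finite set. If $u$ is analytic with zero set $Z$, then on each compact set $|u|$ is bounded below by a positive multiple of some power of $\dist(\cdot,Z)$. This is the {\L}ojasiewicz inequality. Both facts can be found in \cite{bm}. The next lemma is well known, compare \cite{ak}.

\begin{lemma}\label{lem:alg}
Every smooth link $L$ can be $C^\infty$-approximated by links that are real algebraic sets and pass through given points $p_1,\ldots,p_r\in L$.
\end{lemma}
\textit{Proof}: A Seifert surface gives a smooth map $\R^3\to\R^2$ that has $L$ as its regular zero set and equals $(1,0)$ for $|x|\geq a$. Approximate it on $|x|\leq3a$ by a polynomial map vanishing at the $p_i$. Adding $(|x|/2a)^{2N}\prod_i|x-p_i|^2$ to the first component, with $N$ large, changes it little on $|x|\leq a$ and makes that component positive elsewhere. \qed

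\subsection{Two existence theorems}

Besides the Cauchy--Kovalevskaya theorem we need its version for the Goursat problem \cite[Section 9.4]{hormander}.

\begin{theorem}\label{thm:goursat}
Let $L'$ be an operator of order at most two with holomorphic coefficients near a point of $\{w_1=w_2=0\}$ in $\C^n$, containing none of $\partial_{w_1}^2$, $\partial_{w_1}\partial_{w_2}$, $\partial_{w_2}^2$. Then $(\partial_{w_1}\partial_{w_2}+L')R=0$ has a unique holomorphic germ of solution with prescribed holomorphic values on $\{w_1=0\}$ and $\{w_2=0\}$, provided these agree on the intersection.
\end{theorem}

We also use a special case of the fundamental lemma of Gromov's convex integration \cite[Section 2.4]{gromov}, see also \cite{massot}.

\begin{theorem}\label{thm:loops}
Let $M$ be a compact manifold, possibly with corners, and let $\Omega\subset M\times\R^2$ be an open set whose fibres $\Omega_x$ have finite complement in $\R^2$. Suppose $\Omega$ has a smooth section that vanishes near a closed set $M_0$. Then there is a smooth map $\ell:M\times\R/\mathbb{Z}\to\R^2$ with $\ell(x,\theta)\in\Omega_x$ and $\int_0^1\ell(x,\theta)\,\rmd\theta=0$ that vanishes for $x$ near $M_0$.
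\end{theorem}

\section{Fields that vanish on an algebraic set}\label{sec:op}

Let $I\subset\R[x]$ be the ideal of $X$. We extend the scalar product bilinearly to $\C^3$ and call the irreducible surface $\{\xi\cdot\xi=0\}$ the \textit{null cone}. The symbol of an operator $P$ is $\rme^{-x\cdot\xi}P\rme^{x\cdot\xi}$.

\begin{lemma}\label{lem:P}
For every $k\geq1$ there is a real differential operator $P$ that commutes with $\Delta$, has all its coefficients in $I^k$, and whose principal symbol at each $x\in\R^3\setminus X$ does not vanish identically on the null cone.
\end{lemma}
\textit{Proof}: We first construct the principal symbol. Let $Y\subset\C^3$ be the complexification of a one-dimensional irreducible component of $X$. Its Chow form \cite[Chapter 3]{gkz} is a real homogeneous polynomial in $(\xi,x\times\xi)$ that vanishes exactly when the line $x+\C\xi$ meets the projective closure of $Y$. Suppose that it vanishes for some real $x\notin X$ and all null $\xi$. Then infinitely many points of $Y$, and hence all of them, satisfy $(y-x)\cdot(y-x)=0$. This is impossible, because $Y$ has real points different from $x$. To a component that is a point $x_0$ we assign the scalar square of $(x-x_0)\times\xi$, which equals $-((x-x_0)\cdot\xi)^2$ on the null cone. Let $C(x,\xi)$ be the product of these polynomials over all components. Its coefficients as a polynomial in $\xi$ lie in $I$, and for $x\notin X$ it does not vanish identically on the null cone.

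The top-degree parts of the elements of $I$ define a cone in $\C^3$ that is contained in finitely many lines. Let $g(\xi)$ be a non-constant real polynomial that vanishes on these lines and is a product of complex linear forms. Put $\mathcal{R}=\R[\xi,1/g,h]$, where $h$ is a new variable. Let $\mathcal{A}$ be the algebra of operators on $\mathcal{R}[x]$ generated by $\mathcal{R}$ and
\begin{equation}
\ell_{ij}=x_i\xi_j-x_j\xi_i+h(\xi_j\partial_{\xi_i}-\xi_i\partial_{\xi_j}).
\end{equation}
For $h=1$ the operators $\xi_i$ and $\ell_{ij}$ describe how a symbol changes under composition on the right with $\partial_i$ and $x_i\partial_j-x_j\partial_i$, both of which commute with $\Delta$.

All elements of $\mathcal{A}$ commute with $h$ and with $\R[x]$, so $\mathcal{M}=\mathcal{R}[x]/I^k\mathcal{R}[x]$ is an $\mathcal{A}$-module. We claim that it is noetherian. Filter it by the degree in $x$. On the associated graded module the $\ell_{ij}$ act as multiplication by the components of $x\times\xi$. If $x$ lies on the above cone, $x\times\xi=0$ and $g(\xi)\neq0$, then $x=0$. By the Nullstellensatz, the graded module modulo $x\times\xi$ therefore vanishes in large degrees. So the graded module is finitely generated over the noetherian commutative ring $\mathcal{R}[x\times\xi]$, and the claim follows.

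In the noetherian module $\mathcal{M}/\mathcal{A}1$ the kernels of the powers of $h$ stabilise, say at $h^N$. Let $S\in\mathcal{A}$ be obtained from $C^k$ by replacing each $x_i\xi_j-x_j\xi_i$ by $\ell_{ij}$. Modulo $h$ it is multiplication by $C^k$, so $S\mathcal{M}\subset h\mathcal{M}$. Hence $S^{N+1}1=h^{N+1}\nu$ for some $\nu\in\mathcal{M}$, and the choice of $N$ gives $h^N\nu=S'1$ with $S'\in\mathcal{A}$. Thus the element $(S^{N+1}-hS')1$ of $\mathcal{R}[x]$ lies in $I^k\mathcal{R}[x]$ and reduces to $C^{k(N+1)}$ at $h=0$.

Everything is graded by the degree in $(\xi,h)$, so we may assume that this element is homogeneous. Write $S^{N+1}-hS'$ as a combination of monomials in the $\ell_{ij}$ with coefficients from $\mathcal{R}$ on the left, clear denominators with a power $g^j$, and set $h=1$. The result is the symbol of an operator $P$ that commutes with $\Delta$, has coefficients in $I^k$, and has principal symbol $g^jC^{k(N+1)}$. \qed

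\medskip
Let $\mathcal{H}$ be the space of real solutions of $(\Delta+\lambda^2)f=0$ on $\R^3$. Given $k$, take $P$ from Lemma \ref{lem:P} with $k+2$ in place of $k$, let $\mathbf{e}_3=(0,0,1)$, and define
\begin{equation}
\D f=(\curl^2+\lambda\curl)\big((Pf)\,\mathbf{e}_3\big).
\end{equation}
Let $m\geq2$ be the order of $\D$. It maps local solutions of $(\Delta+\lambda^2)f=0$ to $\lambda$-fields. For $\lambda=0$ we get $\D f=\nabla\partial_3Pf$, and the potential $\partial_3Pf$ vanishes on $X$. On compact sets
\begin{equation}\label{eq:vanish}
|\D f(x)|\leq\text{const}\cdot\dist(x,X)^k\sum_{|\gamma|\leq m}|\partial^\gamma f(x)|.
\end{equation}
On the null cone the principal symbol of $\D$ is $q(x,\xi)\xi$, where $q$ is $\xi_3$ times the principal symbol of $P$. For $x\notin X$ the polynomial $q(x,\cdot)$ does not vanish identically on the null cone.

\begin{lemma}\label{lem:span}
There is a finite-dimensional space $\mathcal{H}_0\subset\mathcal{H}$ such that, at each $x\notin X$, the value of $\D f$ and the traceless symmetric part of its derivative can be prescribed arbitrarily with $f\in\mathcal{H}_0$.
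\end{lemma}
\textit{Proof}: Choose finitely many points of the quadric $\xi\cdot\xi=-\lambda^2$ such that any polynomial of degree at most $m+1$ vanishing at them vanishes on the quadric. Let $\mathcal{H}_0$ be spanned by the real and imaginary parts of the corresponding functions $\rme^{x\cdot\xi}$. If the lemma fails at $x$, there is a non-zero pair of a vector $v$ and a traceless symmetric matrix $S$ that annihilates these data for all $f\in\mathcal{H}_0$, and hence for all $\rme^{x\cdot\xi}$ with $\xi$ on the quadric. The terms of degree $m+1$ in $\xi$ give $q(x,\xi)\,\xi\cdot S\xi=0$ on the null cone. So $S$ is a multiple of the identity and therefore zero. The terms of degree $m$ then give $v=0$, a contradiction. \qed

\medskip
Let $x\notin X$ and let $n=e_1\times e_2$ with $e_1,e_2$ orthonormal. We call the direction $n$ \textit{good} at $x$ if $q(x,e_1+\rmi e_2)\neq0$, and \textit{bad} otherwise. This is independent of the choice of $e_1,e_2$ and of the sign of $n$. Goodness is an open condition on $(x,n)$, and at each $x\notin X$ only finitely many directions are bad.

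\section{Legendrian arcs and walls}\label{sec:wall}

A zero of $u$ that does not lie on $X$ is called an \textit{extra zero}. We say that a $\lambda$-field $u$ on $\R^3$ is \textit{admissible} on a closed ball $B$ if it vanishes on $X$ and its extra zeros in some neighbourhood of $B$ are finite in number, non-degenerate and interior to $B$. For $\lambda=0$ we also require that $u=\nabla\psi$ with $\psi|_X=0$. This section and the next prove the following.

\begin{proposition}\label{prop:remove}
Let $u$ be admissible on $B$ with an extra zero $p\in B$. Let $K$ be either empty or a closed ball in the interior of $B$ without extra zeros. If $\lambda=0$, assume $K=\emptyset$. Then for every $\eta>0$ there is a $\lambda$-field $v$ that is admissible on $B$, has one extra zero fewer in $B$, and satisfies $|v-u|\leq\eta|u|$ on $K$.
\end{proposition}

Fix concentric closed balls $B\subset B_1\subset B_2\subset B_3$ of increasing radii in the neighbourhood from the definition. By the {\L}ojasiewicz inequality there is a $k$ such that
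\begin{equation}\label{eq:loj}
|u|\geq\text{const}\cdot\dist(\cdot,X)^k
\end{equation}
on $K$ and near $X$ in $B_3$. We fix the operator $\D$ for this $k$. By (\ref{eq:vanish}), replacing $u$ by $u+\D f$ with $f\in\mathcal{H}$ small in $C^{m+1}(B_3)$ preserves the hypotheses, the inequality (\ref{eq:loj}) and the number of extra zeros in $B_3$. The relative change on $K$ is as small as we like. We call this a \textit{small perturbation}, and keep the name $p$ for the slightly displaced zero.

\begin{lemma}\label{lem:arc}
After a small perturbation there is an embedded analytic Legendrian arc $\sigma$ in $\operatorname{int}B_3\setminus(K\cup X)$ that passes through $p$, meets no other zero of $u$, has both endpoints outside $B_2$, and has only good tangent directions.
\end{lemma}
\textit{Proof}: If $\lambda=0$, there is an $f\in\mathcal{H}$ with $\partial_3Pf(p)\neq0$, because $q(p,\cdot)$ does not vanish identically on the null cone. A small multiple of it changes the critical value $\psi(p)$ to first order, so we can assume $\psi(p)\neq0$.

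The pairs $(x,v)$ for which $v$ is orthogonal to a bad direction at $x$ form a semialgebraic set of dimension at most five. So they satisfy an equation $\Phi(x,v)=0$, where $\Phi$ is a non-zero polynomial, homogeneous in $v$. Take $T$ with $T\cdot HT=0$, where $H=Du(p)$. Choose $(p',v')$ close to $(p,HT)$ with $\Phi(p',v')\neq0$, a unit vector $T'\perp v'$ close to $T$, and a traceless symmetric $H'$ close to $H$ with $H'T'=v'$. By Lemma \ref{lem:span} a small perturbation vanishes at $p'$ with derivative $H'$. We may thus assume
\begin{equation}
T\cdot HT=0,\qquad\Phi(p,HT)\neq0.
\end{equation}
In particular, $T$ is good. By Section \ref{sec:leg} there is a short Legendrian arc through $p$ tangent to $T$, and $\Phi(x,u(x))\neq0$ at its points near $p$ other than $p$.

If $\lambda=1$, the complement of $K$ and of the zeros of $u$ in $\operatorname{int}B_3$ is a connected contact manifold, in which we extend the short arc to an embedded Legendrian arc with endpoints outside $B_2$.

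If $\lambda=0$, consider the components of the surface $\{\psi=\psi(p),\,u\neq0\}\cap\operatorname{int}B_3$ that contain the two halves of the short arc. Their closures miss $X$. If one of them were contained in $B_2$, its closure would be a closed surface with finitely many pinch points. It would enclose a bounded open set with $\psi$ constant on the boundary, contradicting the maximum principle. So we can again extend the short arc, now within these components.

In both cases the arc lies, away from $p$, in a connected analytic manifold (or two of them) on which $\Phi(x,u(x))$ is not identically zero. Bad Legendrian directions occur only over the zero set of this function, and there are finitely many over each point. Hence they form a semianalytic set of codimension at least two in the bundle of Legendrian directions. In a Darboux chart a Legendrian curve is locally the 1-jet of a function and its direction is given by the 2-jet. By jet transversality, a generic Legendrian perturbation away from $p$ has only good directions. For $\lambda=0$ the same argument applies to curves in the level surface.

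Finally, $u/|u|$ extends smoothly along the arc across $p$ after a change of sign on one half. Take a ribbon that contains the arc and is tangent to this normal field. The arc is an invariant curve of the saddle at $p$, and the foliation of the ribbon has no other singular point on it. Approximate the ribbon by an analytic surface through $p$, and let $\sigma$ be the corresponding invariant curve. \qed

\medskip
We parametrise $\sigma$ by arc length $t$, with $\sigma(0)=p$ and unit tangent $T$. For a normal field $e$ along $\sigma$ write $e^\perp=T\times e$ and
\begin{equation}
L[e]=(u\cdot e)'+\lambda\det(u,e,T).
\end{equation}
By (\ref{eq:dalpha}), displacing $\sigma$ by $se$ gives a curve on whose tangent $\alpha$ equals $sL[e]+O(s^2)$. Define
\begin{equation}
z(t)=\frac{\sinh 20t}{20}+\rmi\lambda\frac{\cosh 20t-1}{400},\qquad\beta(t)=\cosh 20t+\lambda\im z(t).
\end{equation}
Both $z$ and $u\circ\sigma$ vanish only at $t=0$, and do so to first order. So there is a unique analytic normal field $e$, which is nowhere zero, with $u\cdot e=\re z$ and $u\cdot e^\perp=-\im z$. Since $\det(u,e,T)=-u\cdot e^\perp$ and $\det(u,e^\perp,T)=u\cdot e$, we find
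\begin{equation}\label{eq:frame}
L[e]=\beta>0,\qquad L[e^\perp]=0,\qquad|\im z|\leq\tfrac1{20}|\re z|,\qquad|z|\leq\tfrac1{10}\beta.
\end{equation}
At $p$ the vector $HT$ is parallel to $e$. Together with $\det H\neq0$ this gives
\begin{equation}\label{eq:b}
b:=e^\perp(0)\cdot He^\perp(0)\neq0.
\end{equation}

\begin{lemma}\label{lem:wall}
There are an embedded analytic rectangle $\Sigma\subset\operatorname{int}B_3\setminus(K\cup X)$ and an analytic function $c:\Sigma\to\R$ without critical points such that:
\begin{enumerate}
\item two opposite sides of $\Sigma$ lie outside $B_2$, and $c<0$ on the other two;
\item $\sigma\subset\{c=0\}$, and along $\sigma$ the field $e$ is tangent to $\Sigma$ with $\rmd c(e)=1$;
\item $\alpha$ does not vanish on the level curves of $c$ at any point of $\Sigma\setminus\sigma$;
\item all tangent directions of the level curves of $c$ are good.
\end{enumerate}
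\end{lemma}
We call $\Sigma$ the \textit{wall}. By (3), its only zero of $u$ is $p$.

\smallskip
\textit{Proof}: \textit{Step 1: coordinates.} Take tubular coordinates $(t,y_1,y_2)$ with $\partial_{y_1}=e$ and $\partial_{y_2}=e^\perp$ along $\sigma$, and write $\alpha=A_0\rmd t+A_1\rmd y_1+A_2\rmd y_2$. On the surface $y_2=0$ the vector field $A_1\partial_t-A_0\partial_{y_1}$ has a saddle at $p$ with unstable curve $\sigma$. So each nearby surface $y_2=\text{const}$ contains a Legendrian curve $y_1=\chi(t,y_2)$, with $\chi$ smooth. Differentiating $A_1\chi_t+A_0=0$ at $y_2=0$ and using (\ref{eq:frame}) shows that $\chi_{y_2}(t,0)$ solves $(\re z)\,y'+\beta y=0$. The only solution that is bounded at $t=0$ is zero. We may therefore replace $y_1$ by $y_1-\chi$ without changing the frame along $\sigma$, and then
\begin{equation}
A_0=y_1\cdot(\text{a positive function}).
\end{equation}
We shrink the tube so that in it all directions within a fixed angle of $\partial_t$ are good.

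We claim that $A_2(t,0,y_2)<0$ for all $t$ if $y_2$ is small and $by_2<0$. Indeed,
\begin{equation}
A_2(t,0,y_2)=-\im z(t)+by_2+O\big(|y_2|(|t|+|y_2|)\big).
\end{equation}
For $\lambda=1$ the claim follows from $\im z>0$ for $t\neq0$. For $\lambda=0$ it follows because $\psi(t,0,y_2)$, and hence $A_2(t,0,y_2)$, does not depend on $t$. Fix a small $y_*$ with $by_*<0$.

\textit{Step 2: properties (1)--(3).} Let $k_0(s)=s(2-s)$. For small $\varepsilon>0$ choose an embedded arc $s\mapsto(y_1,y_2)$, $-s_0\leq s\leq4$, close to the origin. It should equal $(k_0(s),0)$ near $s=0$ and $(\varepsilon(1-s),y_*s)$ for $s\geq1/4$, and $y_1$ should have the sign of $s$ for $s<1$. Let $\Sigma$ be the product of the part $s\leq3$ of this arc with the $t$-interval. For $s\geq1/4$ we have $A_0=O(\varepsilon)$, while $\alpha(\partial_s)=y_*A_2-\varepsilon A_1$ stays bounded away from zero as $\varepsilon\to0$.

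Let $\rho(s)\geq0$ be smooth, equal to $0$ for $s\leq1/3$ and to $1$ for $s\geq1/2$, and put
\begin{equation}
c=k_0(s)\,\rme^{-\mu t\rho(s)},
\end{equation}
where $\mu$ has the sign of $\alpha(\partial_s)$ at $s=1$. The level curves are tangent to $c_s\partial_t-c_t\partial_s$, and $\alpha$ evaluated on this vector is a positive multiple of
\begin{equation}
(k_0'-\mu t\rho'k_0)A_0+\mu\rho k_0\,\alpha(\partial_s).
\end{equation}
The product $k_0'A_0$ has the sign of $s$, except that it vanishes at $s=1$, where the last term is positive. So (1)--(3) hold once $|\mu|$ is small. For $s\leq3/4$ the level curves are then nearly parallel to $\partial_t$, and hence good.

\textit{Step 3: property (4).} We modify the part $M=\{s\geq1/2\}$ of $\Sigma$. For small $\varepsilon$ the leaves of the foliation $\alpha=0$ on $M$ are nearly the lines $s=\text{const}$. The value of $s$ at which a leaf crosses $t=0$ defines, up to sign, a function $\tau$ such that $\rmd\tau$ is a positive multiple of $\alpha|_M$. Then $(c,\tau)$ are local coordinates on $M$. Complete them by the normal coordinate $r$ of a tubular neighbourhood whose fibres are tangent to $\ker\alpha$ along $M$. On $M$ we have $\ker\alpha=\operatorname{span}(\partial_c,\partial_r)$ and $\alpha(\partial_\tau)>0$. Let $\Omega_x$ be the set of $(a_1,a_2)\in\R^2$ for which $\partial_\tau+a_1\partial_c+a_2\partial_r$ is good at $x\in M$.

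For a fixed small $\kappa>0$ the vector $\partial_t+\kappa u/|u|$ is good. On $M$ it has positive $\alpha$ if $\varepsilon$ is small, because $A_0=O(\varepsilon)$ and $|u|$ is bounded below. Interpolate linearly, over $0.6\leq s\leq0.7$, from the tangent $\partial_t-(c_t/c_s)\partial_s$ of the level curves to this vector. After normalisation this gives a section of $\Omega$ that vanishes for $s\leq0.6$. Let $\ell$ be given by Theorem \ref{thm:loops}, with $M_0=\{s\leq0.55\}$, and put $(h_1,h_2)(x,\theta)=\int_0^\theta\ell(x,\theta')\,\rmd\theta'$, which is periodic in $\theta$. For large $N$ we move $x=(c,\tau,0)$ to
\begin{equation}
\big(c+N^{-1}h_1(x,N\tau),\ \tau,\ N^{-1}h_2(x,N\tau)\big),
\end{equation}
and transport the function $c$ with it. This map is $C^0$-close to the inclusion and preserves $\tau$. For each fixed $\tau$ it is $C^1$-close to the inclusion. It is therefore an embedding. The new level curves have tangents $\partial_\tau+\ell_1\partial_c+\ell_2\partial_r+O(1/N)$. These are good and have positive $\alpha$.

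\textit{Step 4: analyticity.} The 1-jets along $s=0$ of $c$ and of the parametrisation of $\Sigma$ are analytic. Approximate both in $C^3$ by analytic maps with the same 1-jets along $s=0$. Near $\sigma$ property (3) persists because $L[e]>0$. Everywhere else the conditions are open. \qed

\section{Removing a zero}\label{sec:remove}

\subsection{Solutions near the wall}

The Cauchy--Kovalevskaya theorem gives a complex analytic function $\varphi$ near $\Sigma$ with
\begin{equation}
\nabla\varphi\cdot\nabla\varphi=0,\qquad\varphi|_\Sigma=c.
\end{equation}
The gradients of $\re\varphi$ and $\im\varphi$ are orthogonal and of equal non-zero length, and $\im\varphi$ is a defining function of $\Sigma$. We choose its sign so that $\rmd\varphi(e)=1$ and $\rmd\varphi(e^\perp)=\rmi$ along $\sigma$. Let $n$ be the unit vector along $\nabla\re\varphi\times\nabla\im\varphi$. It is tangent to the fibres of $\varphi$, which on $\Sigma$ are the level curves of $c$. Write
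\begin{equation}
u=\re(U\nabla\varphi)+Gn
\end{equation}
with $U$ complex and $G$ real. By Lemma \ref{lem:wall}, $G\neq0$ on $\Sigma\setminus\sigma$ and $q(x,\nabla\varphi)\neq0$ on $\Sigma$. Near $\sigma$ we use $t$ and $w=\varphi$ as coordinates. From (\ref{eq:frame}) and (\ref{eq:b}) we get
\begin{align}
G&=\beta(t)\re w+O(|w|^2),\qquad U=z(t)+O(|w|),\label{eq:GU}\\
\im U&=-b\im w+O(|\re w|+t^2+|w|^2).\label{eq:imU}
\end{align}

\begin{lemma}\label{lem:riemann}
Let $a$ be a real-valued analytic function on $\Sigma$. There is a function $R(x,\zeta)$, analytic in $x$ and holomorphic in $\zeta$ near $\{(x,c(x)):x\in\Sigma\}$, that is real for real $\zeta$, satisfies $R(x,c(x))=a(x)$ on $\Sigma$, and has the following property. For every holomorphic $F$ and every constant $\zeta_0$, the function
\begin{equation}\label{eq:integral}
\int_{\zeta_0}^{\varphi(x)}R(x,\zeta)F(\zeta)\,\rmd\zeta
\end{equation}
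is annihilated by $\Delta+\lambda^2$ where it is defined.
\end{lemma}
\textit{Proof}: Solve $2\nabla\varphi\cdot\nabla a^++(\Delta\varphi)a^+=0$ with $a^+|_\Sigma=a$ by the Cauchy--Kovalevskaya theorem. After complexification, $\varphi$, $\bar\varphi$ and a third function are local coordinates in which $\Delta$ contains the mixed derivative $\partial_\varphi\partial_{\bar\varphi}$, but neither $\partial_\varphi^2$ nor $\partial_{\bar\varphi}^2$. Apply Theorem \ref{thm:goursat} with $w_1=\varphi-\zeta$, $w_2=\bar\varphi-\zeta$ and with $\zeta$ as a parameter. It gives a solution of $(\Delta_x+\lambda^2)R=0$ that equals $a^+$ on $\{\varphi=\zeta\}$ and $\overline{a^+}$ on $\{\bar\varphi=\zeta\}$. The data agree on the intersection, since $a$ is real. By uniqueness the local solutions fit together, and $R$ is real for real $x$ and $\zeta$. Applying $\Delta+\lambda^2$ to (\ref{eq:integral}) and using $\nabla\varphi\cdot\nabla\varphi=0$ leaves only $(2\nabla\varphi\cdot\nabla a^++(\Delta\varphi)a^+)F(\varphi)$, which is zero. \qed

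\medskip
Since $\nabla\re\varphi$ and $\nabla\im\varphi$ are independent, we can choose real-valued analytic functions $a_1,a_2,a_3$ on $\Sigma$ with
\begin{equation}
q(x,\nabla\varphi)\sum_ja_j\partial_j\varphi=1.
\end{equation}
Let $R_j$ be the corresponding functions from Lemma \ref{lem:riemann}. Apply $\D\partial_j$ to the integral (\ref{eq:integral}) for $R_j$ and sum over $j$. The result is a complex $\lambda$-field
\begin{equation}\label{eq:expansion}
F^{(m)}(\varphi)V_0+F^{(m-1)}(\varphi)V_1+\cdots+F(\varphi)V_m+\int_{\zeta_0}^\varphi V_{m+1}(x,\zeta)F(\zeta)\,\rmd\zeta,
\end{equation}
with analytic coefficients that do not depend on $F$. Here $V_0=A\nabla\varphi$, with $A=1$ on $\Sigma$. Comparing the coefficients of $F^{(m)}$ in the equation $\curl V=\lambda V$ for this field gives $\nabla\varphi\times(V_1-\nabla A)=\lambda A\nabla\varphi$. As $\nabla\varphi=-\rmi\nabla\varphi\times n$ and $\nabla\varphi\cdot n=0$, it follows that $V_1\cdot n=n\cdot\nabla A-\rmi\lambda A$. Hence
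\begin{equation}\label{eq:V1}
V_0\cdot n=0\ \text{ everywhere},\qquad|V_1\cdot n|=\lambda\ \text{ on }\Sigma.
\end{equation}

\subsection{The global solution}

All objects introduced so far are now fixed, and we let $\delta\to0$. Let $\theta=\pm\pi/2$ have the sign opposite to that of $b$. Choose $\Lambda\in[\delta^{-1/2},\delta^{-1/2}+2\pi)$ with $\Lambda+m\pi/2\equiv\theta$ modulo $2\pi$, and set
\begin{equation}
F(\zeta)=\exp\big(\Lambda\rme^{\zeta/\delta}-\delta^{-1/8}\big),\qquad W=\varphi/\delta,\qquad Z=\Lambda\rme^W,\qquad\omega=\frac{1+|Z|}{\delta}.
\end{equation}
Then $F^{(i)}(\varphi)$ is $\delta^{-i}F(\varphi)$ times a monic polynomial of degree $i$ in $Z$. In particular $|F^{(i)}(\varphi)|\leq\text{const}\cdot\omega^i|F(\varphi)|$. On the thin slab $|\im W|\leq\pi$ around $\Sigma$ we define
\begin{equation}\label{eq:fj}
f_j(x)=\re\int_{\re\varphi(x)\pm\rmi\pi\delta}^{\varphi(x)}R_j(x,\zeta)F(\zeta)\,\rmd\zeta.
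\end{equation}
The two signs give the same function, because $R_jF$ is real on the real axis and so its integral between two conjugate points is purely imaginary. We always use the sign of $\im\varphi$ and a vertical path. Along this path $|F|$ is at most $|F(\varphi)|$.

At the lower limit of integration $\Lambda\rme^{\zeta/\delta}$ is negative, so every derivative of $F$ is $O(\delta^\infty)$ there. The terms produced by differentiating this limit are thus $O(\delta^\infty)$. It follows that $(\Delta+\lambda^2)f_j=O(\delta^\infty)$ with all derivatives.

Choose $c_0>0$ such that $c<-c_0$ on the two sides of $\Sigma$ where $c$ is negative, and let
\begin{equation}
\mathcal{S}=\{|\im W|\leq3\pi/4,\ \re\varphi\geq-c_0/2\}.
\end{equation}
In the rest of the slab we have $\re Z\leq-|Z|/\sqrt2$ or $|Z|\leq1$, so there $f_j=O(\delta^\infty)$ with all derivatives. Multiply $f_j$ by a cut-off function that is $1$ near $\mathcal{S}$, vanishes near $|\im W|=\pi$ and for $\re\varphi\leq-c_0$, and has derivatives bounded by powers of $1/\delta$. By Lemma \ref{lem:wall}(1), the product extends by zero to a smooth function on $B_2$, on which $\Delta+\lambda^2$ is $O(\delta^\infty)$ with all derivatives.

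We remove this error in a neighbourhood of $B_1$ by convolution with a fundamental solution. We then approximate by a partial sum of the expansion in spherical harmonics. This gives $\tilde f_j\in\mathcal{H}$ that differ from the cut-off functions by $O(\delta^\infty)$ in $C^{m+2}(B_1)$. Put
\begin{equation}
V=\D\sum_j\partial_j\tilde f_j,\qquad v=u+V.
\end{equation}
Then $v$ is a $\lambda$-field on $\R^3$ that vanishes on $X$. On $B_1\setminus\mathcal{S}$ we have $V=O(\delta^\infty)$ in $C^1$. On $B_1\cap\mathcal{S}$, with $Y=\omega^m|F(\varphi)|$, the expansion (\ref{eq:expansion}) gives
\begin{equation}\label{eq:V}
V=\re\big(F^{(m)}(\varphi)V_0+F^{(m-1)}(\varphi)V_1\big)+O(Y/\omega^2)+O(\delta^\infty).
\end{equation}

\begin{lemma}\label{lem:nozero}
For small $\delta$ the field $v$ has no zero in $B_1\cap\mathcal{S}$.
\end{lemma}
\textit{Proof}: Suppose there is such a zero $x$ for a sequence $\delta\to0$. All quantities below are evaluated at $x$.

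If $Y\leq\delta^2$, then $|u|=O(\delta^2)$ by (\ref{eq:V}), so $|x-p|=O(\delta^2)$ and $W=O(\delta)$. But then $\re Z\geq\Lambda/2$ and $Y$ is large. Hence $Y>\delta^2$. By the definition of $F$ this forces $|Z|\to\infty$, and so $F^{(i)}(\varphi)=(1+o(1))(Z/\delta)^iF(\varphi)$. The components of the equation $v=0$ orthogonal and parallel to $n$ give, by (\ref{eq:V1}) and (\ref{eq:V}),
\begin{equation}\label{eq:two}
U=-(1+o(1))F^{(m)}(\varphi),\qquad|G|\leq(\lambda+o(1))\frac{\delta|U|}{|Z|}+O(\delta^\infty).
\end{equation}
In particular, $Y$ is bounded and $G\to0$. Since $G\neq0$ on $\Sigma\setminus\sigma$, the point $x$ approaches $\sigma$.

We have $|\im w|\leq\pi\delta$. So (\ref{eq:GU}) and (\ref{eq:two}) give first $\re w=o(\delta)$ and $|Z|=(1+o(1))\Lambda$, and then, using (\ref{eq:frame}),
\begin{equation}
\Lambda|\re W|\leq\lambda\frac{|z|}{\beta}+o(1)+O(\Lambda\delta)\leq\frac1{10}+o(1).
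\end{equation}
Thus $|Z|$ differs from $\Lambda$ by at most $1/10+o(1)$. The bounds $\delta^2<Y\leq\text{const}$ give $\re Z=O(\delta^{-1/8})$, and therefore $(\re Z)^2/|Z|\to0$. Consequently there is a sign $\varsigma=\pm1$ with
\begin{equation}
\im W=\varsigma\pi/2+o(1),\qquad\im Z=\varsigma|Z|+o(1).
\end{equation}
The argument of $F^{(m)}(\varphi)$ is $\im Z+m\im W+o(1)$. By the choice of $\Lambda$ and by (\ref{eq:two}), the argument of $-U$ therefore lies within $1/5$ of $\varsigma\theta$. In particular, $\im U$ has the sign of $-\varsigma\theta$, which is the sign of $\varsigma b$.

On the other hand, $U=z+O(\delta)$, where $U$ is within the angle $1/5$ of the imaginary axis and $z$ is within the angle $1/20$ of the real axis. This forces $z=O(\delta)$ and hence $t=O(\delta)$. Now (\ref{eq:imU}) gives
\begin{equation}
\im U=-\varsigma b\,\pi\delta/2+o(\delta),
\end{equation}
which has the opposite sign. \qed

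\medskip
\textit{Proof of Proposition \ref{prop:remove}}: The wall misses $K\cup X$. On $K$ and near $X$ in $B_1$, the estimates (\ref{eq:vanish}) and (\ref{eq:loj}) therefore give $|V|\leq O(\delta^\infty)|u|$. So $v$ has no extra zeros there, and it satisfies the required bound on $K$. Near each extra zero of $u$ other than $p$, the field $v$ has exactly one zero, which is non-degenerate. On the remainder of $B_1\setminus\mathcal{S}$ we have $|u|\geq\text{const}\cdot\delta$, because $\mathcal{S}$ contains a ball around $p$ of radius comparable to $\delta$. Hence $v$ has no zeros there either. Lemma \ref{lem:nozero} covers $B_1\cap\mathcal{S}$. For $\lambda=0$ all the fields that we have added have potentials that vanish on $X$. \qed

\section{The proof of the theorems}\label{sec:proof}

\begin{lemma}\label{lem:generic}
Let $u$ be a $\lambda$-field on $\R^3$ that vanishes on $X$ and, if $\lambda=0$, has a potential vanishing on $X$. Let $K$ be empty or a closed ball without extra zeros, and let $\eta>0$. Then there is a $\lambda$-field $v$ with $|v-u|\leq\eta|u|$ on $K$ that is admissible on arbitrarily large balls.
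\end{lemma}
\textit{Proof}: Choose $k$ so that (\ref{eq:loj}) holds on $K$. By Lemma \ref{lem:span} and Sard's theorem, for almost every $f\in\mathcal{H}_0$ all extra zeros of $v=u+\D f$ are non-degenerate. They are isolated points of an analytic set, so every ball contains only finitely many, and almost every sphere around the origin contains none. For small $f$ the bound on $K$ follows from (\ref{eq:vanish}). \qed

\medskip
\textit{Proof of Theorem \ref{thm:harm}}: Apply Lemma \ref{lem:generic} to $u=0$ with $K=\emptyset$, obtaining a field that is admissible on a ball containing $B$. Then apply Proposition \ref{prop:remove} once for each extra zero in that ball. The potential of the resulting field is the desired function. \qed

\medskip
\textit{Proof of Theorem \ref{thm:main}}: Let $\lambda=1$, $u_0=0$ and $K_0=\emptyset$. Suppose that $u_j$ vanishes on $X$ and has no extra zeros in $K_j$. We apply Lemma \ref{lem:generic} and then, finitely many times, Proposition \ref{prop:remove}. This gives a closed ball $K_{j+1}\supset K_j$ around the origin, of radius greater than $j$, and a Beltrami field $u_{j+1}$ that vanishes on $X$, has no extra zeros in $K_{j+1}$, and satisfies
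\begin{equation}
|u_{j+1}-u_j|\leq2^{-j-1}|u_j|\quad\text{on }K_j.
\end{equation}
The sequence converges locally uniformly, so its limit $u$ solves $\curl u=u$ and vanishes on $X$. On $K_j$ we have $|u|\geq|u_j|\prod_{i\geq j}(1-2^{-i-1})$. Hence $u$ has no other zeros. \qed

\medskip
\textit{Proof of Corollary \ref{cor:main}}: The statement about links follows from Lemma \ref{lem:alg} and Theorem \ref{thm:main}.

A compact zero set of a Beltrami field is a real analytic set of dimension at most one \cite{gerner}. It is a tame finite graph by {\L}ojasiewicz's triangulation theorem \cite{loj}, and its valences are even by Sullivan's theorem \cite{sullivan}.

Conversely, a finite graph with even valences is a union of isolated vertices and of simple cycles without common edges. If the graph is tame, a homeomorphism of $\R^3$ makes these cycles smooth, with pairwise distinct tangent lines at each vertex. By Lemma \ref{lem:alg} we can approximate each cycle by an algebraic one through the same vertices. The union of these cycles and of the isolated vertices is an algebraic set ambient isotopic to the graph, and Theorem \ref{thm:main} applies. \qed

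\section{Discussion}\label{sec:disc}

Even valence is the only topological restriction on a tame finite graph of stagnation points. Through the standing waves of Section \ref{sec:intro}, each such graph is also, up to homeomorphism of $\R^3$, the complete and motionless dark set of a monochromatic solution of Maxwell's equations.

The construction gives no control at infinity, since the fields are extremely large on the walls. We do not know whether Theorem \ref{thm:main} holds for bounded fields, or for fields with the decay obtained in \cite{ep2}. The fields also vanish on $X$ to an order that we do not control.

Theorem \ref{thm:harm} is restricted to a ball for a geometric reason. For $\lambda=1$ the arc $\sigma$ can be steered around the ball $K$ on which the field is to be kept nearly fixed. For $\lambda=0$ it is confined to a level surface, which may offer no way out except through $K$. Whether every link is the entire critical set of a harmonic function on $\R^3$ is not decided by our argument.

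\end{document}
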